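# CONSISTENCY OF THE INITIAL SEQUENCE ESTIMATORS FOR REVERSIBLE MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

Geyer's initial sequence estimators are a standard way to attach an error bar to an average of $f$ along a reversible Markov chain. Since 1992 they have been known only to be asymptotically conservative. We prove that they converge almost surely to the asymptotic variance, from any starting point, if $f$ is bounded or if the chain has a spectral gap. The first case needs no rate of mixing, and the second no moment beyond the variance. When both conditions hold, the error is at most $n^{-1/2}$ up to logarithmic factors.

**0. Introduction.** Let $(X_k)$ be a Markov chain on a standard Borel space $E$, with a kernel $P$ that is reversible with respect to a probability $\pi$. We assume that it is ergodic, meaning that $\Delta_k(x)=\sup_A|P^k(x,A)-\pi(A)|\to0$ for every $x$. For $f\in L^2(\pi)$ write $\mu=\int f\,d\pi$ and $S_n=\sum_{k=1}^nf(X_k)$, and let $\lambda$ be the norm of $P$ on the centered functions of $L^2(\pi)$. Every Markov chain Monte Carlo (MCMC) computation raises the question of how far $S_n/n$ lies from $\mu$. For finite $E$ and $0\le f\le1$, the theorem of León and Perron (2004) gives

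$$\mathbb P_\pi[S_n\ge n(\mu+\varepsilon)]\le\exp\Big\{-2\,\frac{1-\lambda}{1+\lambda}\,n\varepsilon^2\Big\},\tag{1}$$

and this has been extended to general chains [see Miasojedow (2014), Fan, Jiang and Sun (2021) and Kachaiev (2026)]. But $\lambda$ is seldom known, and for many samplers it equals 1. The true size of the error is governed by $\sigma^2=\lim n^{-1}\mathbb V_\pi[S_n]$, since the central limit theorem holds whenever $\sigma^2<\infty$ [Kipnis and Varadhan (1986)]. Our subject is the recovery of $\sigma^2$ from the run itself.

Let $\gamma_l$ be the stationary covariance of $f(X_0)$ and $f(X_l)$, and put $\Gamma_k=\gamma_{2k}+\gamma_{2k+1}$. The spectral theorem provides a measure $\rho$ on $(-1,1)$ with $\gamma_l=\int x^l\,d\rho$, so that

$$\Gamma_k=\int x^{2k}(1+x)\,d\rho,\qquad \sigma^2=-\gamma_0+2\sum_{k\ge0}\Gamma_k=\int\frac{1+x}{1-x}\,d\rho.\tag{2}$$

Thus $(\Gamma_k)$ is nonnegative, nonincreasing and convex. Geyer (1992) built an estimator on each of these properties. Put

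$$\hat\gamma_l=\frac1n\sum_{t=1}^{n-l}\Big(f(X_t)-\frac{S_n}n\Big)\Big(f(X_{t+l})-\frac{S_n}n\Big),\qquad\hat\Gamma_k=\hat\gamma_{2k}+\hat\gamma_{2k+1},$$

and let $\kappa=\kappa_n$ be the first $k$ with $\hat\Gamma_k\le0$. The *initial positive sequence estimator* is

$$\hat\sigma^2_{\rm pos}=-\hat\gamma_0+2\sum_{k<\kappa}\hat\Gamma_k.\tag{3}$$

The *monotone* estimator $\hat\sigma^2_{\rm mon}$ replaces $\hat\Gamma_k$ in (3) by $\min_{j\le k}\hat\Gamma_j$. The *convex* estimator $\hat\sigma^2_{\rm conv}$ replaces it by the greatest convex minorant of $(\hat\Gamma_0,\dots,\hat\Gamma_{\kappa-1},0)$. One has $\hat\sigma^2_{\rm conv}\le\hat\sigma^2_{\rm mon}\le\hat\sigma^2_{\rm pos}$.

These estimators have no tuning parameter and are widely used. The monotone one underlies the effective sample size reported by Stan [see Vehtari et al. (2021)]. Geyer proved that their lower limit is at least $\sigma^2$. To our knowledge it has remained open whether they converge to $\sigma^2$ [see Berg and Song (2023)]. The difficulty is that the sum (3) is stopped by noise, and only positive noise enters it.

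Inequality (1) needs both a bounded function and a spectral gap. We show that either one is enough for consistency.

THEOREM 1. *Let $(X_k)$ be ergodic and reversible, with any initial distribution, and let $f\in L^2(\pi)$. If $f$ is bounded, or if $\lambda<1$, then $\hat\sigma^2_{\rm pos}$, $\hat\sigma^2_{\rm mon}$ and $\hat\sigma^2_{\rm conv}$ converge almost surely to $\sigma^2\in[0,\infty]$.*

THEOREM 2. *If $f$ is bounded and $\lambda<1$, then, for any initial distribution, each of the three estimators is almost surely $\sigma^2+O(n^{-1/2}\log^6n)$.*

In particular, let $f$ be bounded and nonconstant and let the chain be arbitrary. If $\sigma^2<\infty$, then $(S_n-n\mu)/(\hat\sigma\sqrt n)$ is asymptotically standard normal. If $\sigma^2=\infty$, the estimators reveal this by diverging.

The proof joins two estimates that meet at lag $\sqrt n$. In Section 1 we show that the sum of the sample covariances is consistent for all large cutoffs up to $\sqrt n$ simultaneously. In Section 2 we show that the absolute values of the $\hat\Gamma_k$ over that range have a sum bounded away from zero, even when the early lags are left out. A change of sign must therefore occur before lag $\sqrt n$. Section 3 compares the theorems with earlier work, and two calculations are left to the Appendices.

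**1. Solution for a prescribed cutoff.** Until the proof of Theorem 1, the chain is stationary and indexed by $\mathbb Z$, $f$ is nonconstant, $\mu=0$ and $\sigma^2<\infty$. We write $f_t=f(X_t)$, $g_t=f_t+f_{t+1}$ and $\mathcal F_t=\sigma(X_s:s\le t)$. The letters $N$, $R$ and $r$ denote powers of two, and $N$ is tied to the sample size by $N/2<n\le N$. Constants $C,c>0$ may depend on the chain and on $f$.

Let $S_n^*=\max_{k\le n}|S_k|$ and $\beta_r=r^{-3}\mathbb E(S_r^*)^4$. Appendix A shows that

$$\mathbb E(S_n^*)^2\le Cn\qquad\text{and, for bounded }f,\qquad\sum_r\beta_r<\infty.\tag{4}$$

By the Borel–Cantelli lemma along the powers of two, $S_n^*=O(n^{3/5})$ almost surely. Put $c_n(l)=n^{-1}\sum_{t=1}^{n-l}f_tf_{t+l}$. Expanding $\hat\gamma_l$ gives

$$\max_l|\hat\gamma_l-c_n(l)|\le4(S_n^*/n)^2=O(n^{-4/5}).\tag{5}$$

We may therefore work with $c_n$, and we set $T_n(L)=c_n(0)+2\sum_{l=1}^Lc_n(l)$.

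For a sequence $(Z_t)$, let $\mathcal M_N(Z_t)$ be the maximum of $|\sum_{t\in I}Z_t|$ over the intervals $I\subset[1,N]$. Suppose that $(Z_t)$ is adapted to a filtration $(\mathcal H_t)$, with $\mathbb E[Z_t|\mathcal H_{t-p}]=0$ and $\mathbb EZ_t^2\le v$, where $p\le N$. Along each residue class modulo $p$ the $Z_t$ are martingale differences. The inequalities of Doob and Minkowski then give

$$\mathbb E\,\mathcal M_N(Z_t)^2\le32\,Npv.\tag{6}$$

Reversibility enters through the following consequence. Let $Y$ be a function of $p$ consecutive states, and put
$$Y_t^\pm=Y(X_t,X_{t\pm1},\dots,X_{t\pm(p-1)}),\qquad y(x)=\mathbb E[Y_0^+|X_0=x].$$
For every $h\ge0$,

$$\mathbb E\,\mathcal M_N\big(Y_t^-Y_{t+h}^+-y(X_t)y(X_{t+h})\big)^2\le CNp\,\mathbb E(Y_0^+)^4.\tag{7}$$

Indeed, the summand equals
$$Y_t^-\{Y_{t+h}^+-y(X_{t+h})\}+\{Y_t^--y(X_t)\}\,y(X_{t+h}).$$
Both terms have second moment at most $4\mathbb E(Y_0^+)^4$. The first is centered given $\mathcal F_{t+h}$, so (6) applies to it. By reversibility the second is centered given $(X_s)_{s\ge t}$, so (6) applies to it in reversed time.

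PROPOSITION 1. *If $f$ is bounded or $\lambda<1$, then almost surely*

$$\lim_{K\to\infty}\ \limsup_{n\to\infty}\ \max_{K\le L\le\sqrt n}|T_n(L)-\sigma^2|=0\tag{8}$$

*and, uniformly in $2\le m\le\sqrt N$,*

$$\sum_{l=0}^{2m}\mathcal M_N(g_tg_{t+l})=O(N\log m+mN^{9/10}).\tag{9}$$

PROOF. The case $\lambda<1$ is treated in Appendix B, so let $f$ be bounded. We will expand the indicator of $[0,L]$ in triangular windows, in the manner of the Rademacher–Menshov argument. Put

$$\Lambda_{r,j}(l)=(1-|l-jr|/r)_+,\qquad H_n(r,j)=\sum_l\Lambda_{r,j}(l)c_n(l)\quad(j\ge2).$$

Let $W_t$ be the sum of $f_s$ over $s\in[t,t+r-1]\cap[1,n]$. Counting pairs shows that $nrH_n(r,j)=\sum_{t\in\mathbb Z}W_tW_{t+jr}$.

Fewer than $2r$ nonzero terms of this sum involve an interval that is cut by an end of $[1,n]$. Each of them is at most $\omega_r^2$ in modulus, where $\omega_r$ is the largest modulus of a sum of the $f_s$ over an interval of length at most $r$ in $[1,N]$. To the other terms we apply (7) with $Y_0^+=f_0+\dots+f_{r-1}$, for which $y$ is $u_r=\sum_{k<r}P^kf$. Using $|ab|\le(a^2+b^2)/2$, we get

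$$|H_n(r,j)|\le\frac1{nr}\sum_{t=1}^nu_r(X_t)^2+\frac{\zeta_{r,j}}{nr}+\frac{2\omega_r^2}n.\tag{10}$$

Here $\zeta_{r,j}$ depends on $n$ only through $N$, and $\mathbb E\zeta_{r,j}^2\le CNr^4\beta_r$. Cutting $[1,N]$ into blocks of length $r$ also gives $\mathbb E\omega_r^4\le CNr^2\beta_r$.

Fix $\varepsilon>0$, and for $r\le\sqrt N$ let $x=\varepsilon(r^2/N)^{1/8}$. By Markov's inequality,

$$\mathbb P\Big[\max_{j\le2\sqrt N/r}\zeta_{r,j}>xNr\Big]+\mathbb P[\omega_r^2>xN]\le\frac{C\beta_r}{x^2}\,\frac r{\sqrt N}=\frac{C\beta_r}{\varepsilon^2}\Big(\frac{r^2}N\Big)^{1/4}.$$

By (4), this is summable over all pairs $(r,N)$ with $r^2\le N$. For fixed $N$, the numbers $x$ add up to at most $C\varepsilon$. Hence the last two terms of (10), maximized over $j$ and summed over $r$, tend to zero almost surely.

For the first term of (10), note that

$$\sum_r\frac{\|u_r\|_2^2}r\le\int\sum_r\frac1r\min\Big(r,\frac2{1-x}\Big)^2d\rho(x)\le C\int\frac{d\rho(x)}{1-x}<\infty.$$

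The ergodic theorem, applied to the integrable function $\sum_{r\ge r_0}u_r^2/r$, now gives for each power of two $r_0$

$$\limsup_n\sum_{r_0\le r\le\sqrt n}\ \max_{2\le j\le2\sqrt n/r}|H_n(r,j)|\le\sum_{r\ge r_0}\frac{\|u_r\|_2^2}r.\tag{11}$$

Next apply (7) with $Y_0^+=f_d$, where $d$ is fixed. The probability that the resulting error exceeds $\varepsilon N$ for some lag $l\le3\sqrt N$ is $O(N^{-1/2})$. Therefore, almost surely,

$$\limsup_n\ \max_{2d\le l\le3\sqrt n}|c_n(l)|\le\|P^df\|_2^2,\tag{12}$$

and the right side tends to zero as $d\to\infty$.

Let $V_r=\Lambda_{r,0}+\Lambda_{r,1}$, and suppose $r_0\le R\le L<2R$. Let $\varphi_r$ be the piecewise linear function that agrees with the indicator of $[0,L]$ at the nonnegative multiples of $r$. Then $\varphi_R=V_R$ on $[0,\infty)$, and for $r<R$,
$$\varphi_r-\varphi_{2r}=\pm\tfrac12\Lambda_{r,j(r)},\qquad j(r)=2\lfloor L/2r\rfloor+1.$$
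Also $V_{2r}-V_r=\Lambda_{r,2}+\frac12\Lambda_{r,3}$ on $[0,\infty)$. On the nonnegative integers we thus have

$$1_{[0,L]}=V_{r_0}+\sum_{r_0\le r<R}\big(\Lambda_{r,2}+\tfrac12\Lambda_{r,3}\big)+\sum_{r<R}\pm\tfrac12\Lambda_{r,j(r)}.$$

Insert this in $T_n(L)$. The contribution of $V_{r_0}$, together with $c_n(0)$, converges to $\gamma_0+2\sum_{l\ge1}V_{r_0}(l)\gamma_l$, and this tends to $\sigma^2$ as $r_0\to\infty$. The triangles with $r\ge r_0$ are controlled by (11), since $3\le j(r)\le2L/r$. Those with $r<r_0$ have total weight less than $r_0$ and lie within $2r_0$ of $L$, so they are controlled by (12). Letting $n$, then $K$, then $r_0$ tend to infinity proves (8).

For (9), apply (7) with $Y_0^+=g_d$. Then $y$ is $y_d=P^d(f+Pf)$, and $\sum_d\|y_d\|_2^2=\sigma^2$ by (2). For $l\le2\sqrt N$ and $d\le\min\{(l-1)/2,N^{1/10}\}$ we obtain

$$\mathcal M_N(g_tg_{t+l})\le\sum_{t=1}^{2N}y_d(X_t)^2+N^{9/10},$$

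except with probability $O(N^{-7/10})$. There are $O(N^{6/10})$ pairs $(l,d)$, so almost surely all these inequalities hold for large $N$. By the ergodic theorem, $\sum_d\sum_{t\le2N}y_d(X_t)^2=O(N)$. Choosing the best $d$ for each $l\ge1$ gives $\mathcal M_N(g_tg_{t+l})=O(N/l+N^{9/10})$. The term $l=0$ is $O(N)$, and (9) follows. □

**2. The random cutoff.** We keep the assumptions of Proposition 1. Throughout this section $m=m(N)$ is either $\lfloor\sqrt N/8\rfloor$ or $\lfloor\log^3N\rfloor$, and $k$ ranges over $m\le k<2m$. We want a lower bound for $\sum_k|A_n(k)|$, where

$$A_n(k)=n\{c_n(2k)+c_n(2k+1)\}.$$

We use the classical device of conditioning a chain on a skeleton, after which the pieces in between are independent. If the pieces left free are suitably spaced, the vector $(A_n(k))_k$ becomes an affine function of them. Step 1 shows that its coordinates have large conditional variances. Step 2 turns this into a bound that holds almost surely.

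2.1. *Step* 1. By ergodicity, the law of $(X_0,X_a,X_{2a})$ tends to $\pi^{\otimes3}$ in total variation. Since $f$ is nonconstant, $f_a$ is not almost surely a function of $(X_0,X_{2a})$ when $a$ is large. Fix such an $a$ and put $q=2a$. Call $\{jq+1,\dots,jq+q-1\}$ the $j$th block, and let $F_j\in\mathbb R^{q-1}$ be the vector of the $f_t$ on this block.

Let $Q_j$ be the conditional covariance matrix of $F_j$ given $X_{jq}$, $X_{jq+q}$ and $F_j1_{\{|F_j|>B\}}$. We fix $B$ so large that $\mathbb P[Q_0\ne0]>0$. This is possible, for otherwise $F_0$ would be determined by $(X_0,X_q)$. Under this conditioning, $F_j$ lies in a set of diameter at most $2B$.

Let $\mathcal J$ be the set of $j$ whose block lies in $[4m,N/2-4m]$. For $j\in\mathcal J$ put

$$v_j(k)=(g_{t+2k}+g_{t-2k-1})_{t\in\text{block }j},\qquad w_j(k)=v_j(k)'Q_j\,v_j(k).$$

PROPOSITION 2. *There are constants $\eta_1,B_1>0$ such that almost surely, for large $N$,*

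$$\sum_k\sum_{j\in\mathcal J}\min\{w_j(k),1\}\,1_{\{|v_j(k)|\le B_1\}}\ge\eta_1mN.\tag{13}$$

PROOF. Let $G=(g_1,\dots,g_{q-1})$. For $e\ne0$ the variable $e'G$ is not constant. Otherwise the $f_t$ would satisfy a nontrivial linear relation, and their spectral measure on the circle would have finite support, contradicting $\gamma_l\to0$. It follows that

$$\psi(Q)=\inf_{z\in\mathbb R^{q-1}}\mathbb E\min\{(z+G)'Q(z+G),1\}$$

is positive for every positive semidefinite $Q\ne0$. In particular $\mathbb E\psi(Q_0)>0$.

The matrix $Q_j$ and the vector $(g_{t-2k-1})_{t\in\text{block }j}$ are $\mathcal F_{jq+q}$-measurable. For large $N$, the vector $(g_{t+2k})_{t\in\text{block }j}$ depends only on states at least $m$ steps after time $jq+q$. Its conditional law is therefore within $\Delta_m(X_{jq+q})$ of the law of $G$, and

$$\mathbb E[\min\{w_j(k),1\}\,|\,\mathcal F_{jq+q}]\ge\psi(Q_j)-\Delta_m(X_{jq+q}).$$

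The chain is mixing, so $\sum_{j\in\mathcal J}\psi(Q_j)\sim N\,\mathbb E\psi(Q_0)/(2q)$ almost surely. Since $\Delta_m$ decreases to zero pointwise, the ergodic theorem also gives $\sum_{t\le N}\Delta_m(X_t)=o(N)$.

Now consider the differences between $\min\{w_j(k),1\}$ and its conditional expectation. They are $\mathcal F_{jq+q+4m}$-measurable, so by (6) their sum over $j$ has second moment at most $CNm\le CN^{3/2}$. The same bound holds for the average of these sums over $k$, which is therefore $o(N)$ almost surely. This proves (13) without the indicator, with some constant $2\eta_1$.

Finally, the number of pairs $(j,k)$ with $|v_j(k)|>B_1$ is at most $16B_1^{-2}m\sum_{t\le N}f_t^2$. If $B_1$ is large, this is eventually less than $\eta_1mN$. □

2.2. *Step* 2. We use the following form of Talagrand's inequality [Talagrand (1995), Theorem 4.1.1; see Meckes (2004) for vector coordinates]. Let $\Phi$ be a convex function of independent random vectors, each lying in a set of diameter at most $2B$. If $\Phi$ has Euclidean Lipschitz constant $\ell$, then, with universal constants,

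$$\mathbb P[\Phi\le\mathbb E\Phi-z]\le C\exp\{-cz^2/(B\ell)^2\}.\tag{14}$$

PROPOSITION 3. *There is $\eta>0$ such that almost surely, for large $n$,*

$$\sum_{k=m}^{2m-1}|c_n(2k)+c_n(2k+1)|\ge\frac{\eta m}{\sqrt N}.\tag{15}$$

PROOF. Divide $\mathcal J$ into eight classes according to the value of $\lfloor jq/m\rfloor$ modulo 8. When $m\ge q$, two times that lie in blocks of the same class differ by less than $2m$ or by more than $6m$. No product occurring in $A_n(k)$ involves two such times.

Fix a class $\mathcal C$. Let $\mathcal G$ be generated by the states $X_t$ outside the blocks of $\mathcal C$ and by the variables $F_j1_{\{|F_j|>B\}}$, $j\in\mathcal C$. By the Markov property, the $F_j$ with $j\in\mathcal C$ are independent given $\mathcal G$, with covariance matrices $Q_j$. Moreover,

$$A_n(k)=a_n(k)+\sum_{j\in\mathcal C}v_j(k)'F_j,$$

where $a_n(k)$ and these $v_j(k)$ are $\mathcal G$-measurable. Hence $\Phi=\sum_k|A_n(k)|$ is, given $\mathcal G$, a convex function of independent vectors. Its Lipschitz constant $\ell$ is $\mathcal G$-measurable and satisfies

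$$\ell^2\le\max_{\theta_k=\pm1}\sum_{j\in\mathcal C}\Big|\sum_k\theta_kv_j(k)\Big|^2\le8m\sum_{l=0}^{2m}\mathcal M_N(g_tg_{t+l}).$$

For the second inequality, extend the sum to all times in $[4m,N/2-4m]$, use $(a+b)^2\le2a^2+2b^2$ to separate the two parts of $v_j(k)$, and expand the squares.

Let $\Omega_{\mathcal C}\in\mathcal G$ be the event that $\ell^2\le Nm^2/\log^2N$ and that the class $\mathcal C$ contributes at least $\eta_1mN/8$ to the left side of (13). By (9) and Proposition 2, almost surely for large $N$ one of the eight events $\Omega_{\mathcal C}$ occurs.

We now work on $\Omega_{\mathcal C}$, conditionally on $\mathcal G$. Let $Z_k$ be the sum of $v_j(k)'(F_j-\mathbb EF_j)$ over the $j\in\mathcal C$ with $|v_j(k)|\le B_1$. Its terms are independent, centered and bounded by $2BB_1$, so $\mathbb EZ_k^4\le CN^2$. Also $\sum_k\mathbb EZ_k^2\ge\eta_1mN/8$.

The variable $A_n(k)-Z_k$ is independent of $Z_k$, and $\mathbb E|Z_k+b|\ge\frac12\mathbb E|Z_k|$ for every constant $b$. By Hölder's inequality,

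$$\mathbb E|A_n(k)|\ge\tfrac12\,\mathbb E|Z_k|\ge\frac{(\mathbb EZ_k^2)^{3/2}}{2(\mathbb EZ_k^4)^{1/2}}\ge\frac cN\,(\mathbb EZ_k^2)^{3/2}.$$

Summing over $k$ and using the convexity of $x^{3/2}$, we get $\mathbb E[\Phi|\mathcal G]\ge2\eta m\sqrt N$ for a constant $\eta>0$. Then (14) gives

$$\mathbb P\big[\Omega_{\mathcal C}\cap\{\Phi\le\eta m\sqrt N\}\big]\le C\exp(-c\log^2N).$$

This is summable over the eight classes and over all $n$. The Borel–Cantelli lemma and $n\le N$ give (15). □

The two propositions on which the theorems rest are now in place.

PROOF OF THEOREM 1. We may assume that $f$ is nonconstant and $\mu=0$. We first remove stationarity. On the event that the averages of $|f_t|$ stay bounded, altering finitely many states changes $(c_n(l))_{l\le M}$ by $O(M/n)$ in $\ell^1$ norm, and $S_n^*$ by $O(1)$. This affects neither the limits $c_n(l)\to\gamma_l$, nor (5), nor (8), nor (15) written as a lower limit. So these statements hold on a tail event of $\mathbb P_\pi$-probability one. Since $\Delta_k\to0$, a tail event has the same probability under every initial distribution.

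The lower bound is Geyer's, and we recall it in a form that we will need again. Suppose that $\Gamma_K\le\delta$ and that $|\hat\Gamma_k-\Gamma_k|\le\delta$ for $k\le K$. The convex sequence $(\Gamma_k-\delta)_+$ is at most $\hat\Gamma_k$ for $k<\kappa$, and it vanishes for $k\ge\kappa$. Hence

$$\hat\sigma^2_{\rm conv}\ge-\hat\gamma_0+2\sum_{k\ge0}(\Gamma_k-\delta)_+.\tag{16}$$

For each $\delta>0$ this applies for large $n$, since $\Gamma_K\to0$ and $\hat\gamma_l\to\gamma_l$. Letting $\delta\to0$ gives $\liminf\hat\sigma^2_{\rm conv}\ge\sigma^2$. This settles the case $\sigma^2=\infty$.

Now let $\sigma^2<\infty$ and take $m=\lfloor\sqrt N/8\rfloor$, so that $4m\le\sqrt n$. By (5), (8) and (15),

$$\sum_{k=m}^{2m-1}\hat\Gamma_k\to0,\qquad\liminf_n\sum_{k=m}^{2m-1}|\hat\Gamma_k|\ge\frac\eta8.$$

For large $n$ one of these $\hat\Gamma_k$ is therefore negative, and $\kappa<2m$. By (5), $\hat\sigma^2_{\rm pos}$ is then at most $o(1)$ plus the maximum of $T_n(L)$ over odd $L\le\sqrt n$. For each fixed odd $L$, the limit of $T_n(L)$ is a partial sum of the series in (2), so it is at most $\sigma^2$. The remaining $L$ are covered by (8). Thus $\limsup\hat\sigma^2_{\rm pos}\le\sigma^2$. □

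PROOF OF THEOREM 2. Let $f$ be nonconstant, with $\mu=0$ and $|f|\le1$. Take $m=\lfloor\log^3N\rfloor$, and choose $p=O(\log N)$ with $\lambda^p\le N^{-2}$. We establish two estimates for the stationary chain. They extend to any initial distribution by the tail argument above.

For every lag $l$,

$$\big\|\mathbb E[f_{t-l}f_t|\mathcal F_{t-2p}]-\gamma_l\big\|_2\le2\lambda^p.$$

For $l<p$ this holds because the product depends only on states from time $t-p$ on. For $l\ge p$ it follows by conditioning first on $\mathcal F_{t-p}$. By (6), $\mathcal M_N(f_{t-l}f_t-\gamma_l)$ has $L^2$ norm $O(\sqrt{N\log N})$. The sum of these variables over $l<4m$ exceeds $\sqrt N\log^{9/2}N$ with probability $O(\log^{-2}N)$, which is summable over the powers of two. With (5), we obtain almost surely

$$\sum_{l<4m}|\hat\gamma_l-\gamma_l|=O(n^{-1/2}\log^{9/2}n).\tag{17}$$

Next let $U_t=\sum_{l=2m}^{4m-1}f_{t-l}$, so that $\mathbb EU_t^2\le Cm$ and

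$$\sum_{k=m}^{2m-1}A_n(k)=\sum_{t=1}^nU_tf_t+O(m^2).$$

Apply (6) to $U_t\{f_t-P^pf(X_{t-p})\}$ and use $\|P^pf\|_2\le N^{-2}$. This gives $\mathbb E\,\mathcal M_N(U_tf_t)^2\le CNpm$. Hence $\mathcal M_N(U_tf_t)$ exceeds $\varepsilon m\sqrt N$ with probability $O(\log^{-2}N)$, and almost surely

$$\sum_{k=m}^{2m-1}\hat\Gamma_k=o(m/\sqrt N).$$

Comparing this with (15) and (5), we find that $\kappa<2m$ for large $n$. Put $\delta=n^{-1/2}\log^5n$. By (17), $\hat\sigma^2_{\rm pos}\le\sigma^2+O(\delta)$. Since $\Gamma_k\le2\lambda^{2k}$, inequality (16) applies with $K=2m-1$ and gives

$$\hat\sigma^2_{\rm conv}\ge\sigma^2-O(\delta)-2\sum_k\min(\Gamma_k,\delta)=\sigma^2-O(\delta\log n).\qquad\square$$

REMARK 1. Let $w$ be nonincreasing on $[0,1]$ and continuous at 0, with $w(0)=1$ and $w(1)=0$. The lag window estimator $\sum_{|l|<b}w(|l|/b)\hat\gamma_{|l|}$ is a weighted average of the truncated sums with $L<b$. By (5) and (8), it is strongly consistent under the assumptions of Theorem 1 when $\sigma^2<\infty$. This holds for any integer bandwidths $b=b_n\to\infty$ with $b_n\le\sqrt n$, even if they are chosen from the data.

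REMARK 2. In the proof of Theorem 1, boundedness was used only through $\sum_r\beta_r<\infty$. The theorem therefore holds for every $f$ that satisfies this condition. We have not settled the remaining case, where $\lambda=1$ and $f$ is an arbitrary square integrable function with $\sigma^2<\infty$.

**3. Comparisons.** Geyer (1992) obtained the one-sided bound $\liminf\hat\sigma^2\ge\sigma^2$, and the multivariate results of Kosorok (2000) and Dai and Jones (2017) are of the same kind. Berg and Song (2023) proved strong consistency under geometric ergodicity for a different estimator, a projection of the sample covariances onto moment sequences. Theorem 1 applies to the original estimators, and for bounded $f$ it needs no geometric ergodicity.

The usual strong consistency theorems for batch means and lag windows rely on a strong invariance principle with a rate. They are verified under geometric or polynomial ergodicity [see Damerdji (1991), Jones, Haran, Caffo and Neath (2006), Flegal and Jones (2010) and Vats, Flegal and Jones (2018)]. Those theorems do not need reversibility. When the chain is reversible and $f$ is bounded, Remark 1 removes every assumption on the rate. Strong consistency and the functional limit theorem of Kipnis and Varadhan are also the two ingredients that Glynn and Whitt (1992) require for fixed-width stopping rules.

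With the best bandwidth, batch means has a root mean square error of order $n^{-1/3}$ [see Flegal and Jones (2010)]. Rates close to $n^{-1/2}$ are known for flat-top windows with a tuned threshold rule [see Politis (2003)]. Theorem 2 shows that Geyer's rule reaches such a rate with no tuning.

Finally, let $0\le f\le1$. At level $1-\alpha$, the interval given by (1) and the interval $S_n/n\pm z_{\alpha/2}\hat\sigma/\sqrt n$ have half-widths whose ratio tends to

$$\frac1{z_{\alpha/2}\,\sigma}\Big(\frac{1+\lambda}{1-\lambda}\cdot\frac{\log(2/\alpha)}2\Big)^{1/2}\ge1.$$

The first interval is valid for every $n$ but requires $\lambda$. The second is computed from the run alone and is asymptotically exact. Our results give no guarantee for a fixed $n$.

## APPENDIX A

We prove (4), starting from the martingale approximation of Kipnis and Varadhan (1986) in the forward–backward form of Lyons and Zheng (1988).

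Let $h_\varepsilon=((1+\varepsilon)I-P)^{-1}f$. We have $\mathbb E(h(X_1)-h(X_0))^2=2\langle h,(I-P)h\rangle$ for every $h\in L^2(\pi)$, and $\int(1-x)^{-1}d\rho<\infty$. So $h_\varepsilon(X_1)-h_\varepsilon(X_0)$ converges in $L^2$ to an antisymmetric function $\xi(X_0,X_1)$, with $\mathbb E[\xi|X_0]=-f(X_0)$. Put $D(x,y)=\xi(x,y)+f(x)$. Then

$$f_t+f_{t+1}=D(X_t,X_{t+1})+D(X_{t+1},X_t).$$

The variables $D_t=D(X_t,X_{t+1})$ are stationary martingale differences in $L^2$. Let $M_n^*=\max_{k\le n}|D_1+\dots+D_k|$. Let $\tilde M_n^*$ be the same functional of the reversed path $(X_{n+1},\dots,X_1)$, so that it has the same law. Summing the last display gives

$$2S_n^*\le M_n^*+2\tilde M_n^*+2\max_{t\le n+1}|f_t|.$$

The first part of (4) follows from Doob's inequality.

Now let $|f|\le1$ and $\Psi(x)=\min(x,r)^4$. Since $S_r^*\le r$, we have $\mathbb E(S_r^*)^4\le C+C\,\mathbb E\Psi(M_r^*)$. Theorem 21.1 of Burkholder (1973) applies to every continuous nondecreasing $\Psi$ with $\Psi(0)=0$ and $\Psi(2x)\le16\Psi(x)$. With $\nu_t=\mathbb E[D_t^2|\mathcal F_t]$, it states that

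$$\mathbb E\Psi(M_r^*)\le C\,\mathbb E\Psi\big((\nu_1+\dots+\nu_r)^{1/2}\big)+C\,\mathbb E\Psi\Big(\max_{t\le r}|D_t|\Big),$$

with a universal constant. The last term contributes at most $C\,\mathbb E\sum_rr^{-2}\min(|D_0|,r)^4\le C\,\mathbb ED_0^2$ to $\sum_r\beta_r$. The other contributes a constant times

$$\int_0^12x\sum_rr\,\mathbb P[\nu_1+\dots+\nu_r\ge xr^2]\,dx.\tag{18}$$

Call a dyadic subinterval $I$ of $[1,R]$ *heavy* if $\sum_{t\in I}\nu_t\ge x|I|^2$. The maximal heavy intervals are disjoint. The squared lengths of all the dyadic subintervals of an interval $I$ add up to at most $2|I|^2$. Consequently

$$\sum_{I\text{ heavy}}|I|^2\le\frac2x\sum_{t=1}^R\nu_t.$$

Take expectations, divide by $R$ and let $R\to\infty$. The inner sum in (18) is then at most $2\mathbb E\nu_0/x$, so (18) is at most $4\mathbb ED_0^2$. This proves (4).

## APPENDIX B

We prove Proposition 1 when $\lambda<1$ and $f\in L^2(\pi)$. If $A$ is $\mathcal F_0$-measurable and $A'$ is a function of $X_l$, then $|\mathrm{Cov}(A,A')|\le\lambda^l\|A\|_2\|A'\|_2$.

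For $s\ge4$ and $2^s\le l<2^{s+1}$, put $\phi=f1_{\{|f|\le4^s\}}$ and $p=s^2\le l$. Define

$$Z_t(l)=\phi(X_{t-l})\{\phi(X_t)-P^p\phi(X_{t-p})\},\qquad\xi_t(l)=f_{t-l}f_t-Z_t(l).$$

Both $\|f-\phi\|_1$ and $|\int\phi\,d\pi|$ are at most $\gamma_04^{-s}$. Hence

$$\mathbb E|\xi_0(l)|\le\|f\|_2\|P^p\phi\|_2+2\,\mathbb E|f_0|\,|(f-\phi)(X_l)|\le C(\lambda^p+\lambda^l+4^{-s})\le C4^{-s}.$$

It follows that $\sum_{l\ge16}\mathbb E|\xi_0(l)|<\infty$.

Let $J\subset[2^s,2^{s+1})$ be an interval and $U=\sum_{l\in J}\phi(X_{t-l})$. Then $\mathbb EU^2\le C|J|$ and $|U|\le8^s$, so

$$\mathbb E\Big(\sum_{l\in J}Z_t(l)\Big)^2\le\mathbb E[U^2\phi(X_t)^2]\le\gamma_0\,\mathbb EU^2+\lambda^{2^s}64^s16^s\le C|J|.$$

By (6), $\mathbb E\,\mathcal M_{2N}(\sum_{l\in J}Z_t(l))^2\le CNs^2|J|$. The sum of these bounds over all dyadic intervals $J\subset[16,4\sqrt N]$ is $O(N^{3/2}\log^3N)$. Therefore, almost surely for large $N$,

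$$\mathcal M_{2N}\Big(\sum_{l\in J}Z_t(l)\Big)\le N^{4/5}\qquad\text{for all such }J.\tag{19}$$

Let $16\le K\le L\le\sqrt n$. The difference between $\sum_{l=K}^L\sum_{t=1}^nf_{t-l}f_t$ and $n\sum_{l=K}^Lc_n(l)$ is at most

$$2\sum_{1\le t\le\sqrt n}|f_t|\cdot\max_{k\le\sqrt n}|f_0+\dots+f_{-k}|,$$

which is $o(n)$ by the ergodic theorem. The interval $[K,L]$ is a disjoint union of $O(\log N)$ dyadic intervals. So (19) and the ergodic theorem give

$$\limsup_n\ \max_{K\le L\le\sqrt n}\Big|\sum_{l=K}^Lc_n(l)\Big|\le\sum_{l\ge K}\mathbb E|\xi_0(l)|.$$

The right side tends to zero as $K\to\infty$, which proves (8).

Finally, (19) for single lags and the ergodic theorem give
$$\sum_{l\le2m+1}\mathcal M_{2N}(f_{t-l}f_t)=O(N+mN^{4/5}).$$
Each $g_tg_{t+l}$ is a sum of four products of this form, and (9) follows.
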